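# Relative growth and distortion of nilpotent and cyclic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Olshanskii described the relative growth functions and, separately, the distortion functions of infinite cyclic subgroups of finitely generated groups. We extend both descriptions to all finitely generated virtually nilpotent groups. This answers their question on relative growth for every group that is not of intermediate growth. For cyclic subgroups we give one inequality which allows the two invariants to be prescribed simultaneously, and we prove it necessary when the distortion is regular. As a consequence, every distortion of $\mathbb Z$ occurs with relative growth at most $r^{\varepsilon\log r}$, and this is sharp. The previous bound was $2^{\sqrt r}$.

## 1. Introduction

Let $H\le G$ be finitely generated groups, where the generating set of $G$ contains that of $H$. The *relative growth* and the *distortion* of $H$ in $G$ are
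$$g_H^G(r)=\#\{x\in H:|x|_G\le r\},\qquad \Delta_H^G(r)=\max\{|x|_H:x\in H,\ |x|_G\le r\}.$$

The functions we compare are nondecreasing maps $\mathbb N=\{1,2,\dots\}\to[1,\infty)$. Logarithms are to base 2. We write $f\preceq g$ if $f(r)\le Cg(Cr)$ for some $C\in\mathbb N$ and all $r$, and $f\approx g$ if $f\preceq g\preceq f$. We call $f$ a *relative growth function of $H$* if $f\approx g_H^G$ for some finitely generated $G\ge H$, and similarly for distortion. A function is *superadditive* if $f(r+s)\ge f(r)+f(s)$.

### Previous results

Osin [Os] described the relative growth of cyclic subgroups of solvable groups up to a coarser, polynomial, equivalence. The best results I know for $\approx$ are due to Davis and Olshanskii [DO]. Statement numbers refer to the arXiv version.

* The relative growth functions of $\mathbb Z$ are, up to equivalence, the superadditive functions $f\preceq2^r$ (Theorem 2.1). Question 4.1 asks for necessary and sufficient conditions for other finitely generated subgroups.
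* Every superadditive function is a distortion function of every infinite finitely generated group. For $\mathbb Z$ there are no others, while for one of P. Hall's solvable groups there are (Theorem 2.3).
* Every distortion function of $\mathbb Z$ can be realized with relative growth $\preceq2^{\sqrt r}$ (Theorem 2.5(1)).

### New results

For $a>0$, say that $f$ has property $(S_a)$ if there is $C$ with
$$n^af(r)\le Cf(Cnr)\qquad\text{for all }n,r\in\mathbb N .$$
This property is invariant under $\approx$. By Lemma 1 below, $(S_1)$ means that $f$ is equivalent to a superadditive function.

**Theorem A.** *Let $H$ be an infinite finitely generated virtually nilpotent group. Let $h$ be its Hirsch length, $d$ its degree of polynomial growth, and $c$ the class of a torsion-free nilpotent subgroup of finite index.*

1. *$f$ is a relative growth function of $H$ if and only if $r^d\preceq f\preceq2^r$ and $f$ has property $(S_h)$.*
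2. *$f$ is a distortion function of $H$ if and only if $r\preceq f$ and $f$ has property $(S_{1/c})$.*

*If $H$ is solvable, the ambient groups can be chosen solvable.*

The case $h=d=c=1$ gives the two classifications in [DO]. A group of exponential growth has only the relative growth function $2^r$. So, by Gromov's polynomial growth theorem, Theorem A answers Question 4.1 for every $H$ that is not of intermediate growth. This includes all finitely generated solvable, elementary amenable and linear groups.

The answer is not determined by the growth of $H$. Let $\varphi(r)$ be the least number of the form $2^{2^j}$ that is at least $r$. Then $r^3\varphi(r)$ is a relative growth function of the Heisenberg group but not of $\mathbb Z^4$, although both groups have growth $r^4$.

Our second theorem prescribes both invariants at once. For a superadditive function $\Delta$ put
$$p_k=\log\frac{\Delta(2^{k+1})}{\Delta(2^k)}\ \ge1 .$$
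Call $\Delta$ *regular* if there is $K$ such that $p_i\le Kp_k$ whenever $i\le k$. This holds if $(p_k)$ is bounded or eventually monotone. Examples are $r^a$, $2^{(\log r)^a}$ and $2^{r^a}$ for $a\ge1$, and iterated exponentials.

**Theorem B.** *Let $f$ and $\Delta$ be superadditive, and consider the following conditions.*

(a) *$f\preceq2^r$ and $f\preceq\Delta$.*

(b) *There are $C\in\mathbb N$ and $\eta>0$ such that*
$$f(Cr)\ \ge\ (r/s)^\eta\,\min\{f(r),\Delta(s)\}\qquad\text{for all }1\le s\le r .$$

*If (a) and (b) hold, then $\mathbb Z$ embeds in a finitely generated solvable group $G$ with $g_{\mathbb Z}^G\approx f$ and $\Delta_{\mathbb Z}^G\approx\Delta$. Conversely, if $\Delta$ is regular and such an embedding exists in some finitely generated group, then (a) and (b) hold.*

**Corollary C.**

1. *For every superadditive $\Delta$ and every $\varepsilon>0$, the group $\mathbb Z$ embeds in a finitely generated solvable group with distortion $\approx\Delta$ and relative growth $\preceq r^{\varepsilon\log r}$.*
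2. *If $\Delta_{\mathbb Z}^G\approx2^r$, then $g_{\mathbb Z}^G\succeq r^{\varepsilon\log r}$ for some $\varepsilon>0$.*
3. *Let $1\le q\le p$. A cyclic subgroup can have relative growth $2^{(\log r)^q}$ and distortion $2^{(\log r)^p}$ if and only if $q=p$ or $q\ge2$.*
4. *There is an embedding with $\Delta_{\mathbb Z}^G\succeq2^r$ and $g_{\mathbb Z}^G\preceq r^3$. Regularity therefore cannot be dropped from the converse in Theorem B.*

Part 1 contradicts Theorem 2.5(2) of [DO], which states that exponential distortion forces relative growth $\succeq2^{\sqrt r}$. That statement is false, and Section 2 contains a short direct counterexample. Part 2 is the correct bound for cyclic subgroups.

Two cases are not settled here: Question 4.1 for groups of intermediate growth, and an exact joint criterion for irregular $\Delta$.

## 2. Length functions

A *length function* on $H$ is a map $\ell:H\to\mathbb Z_{\ge0}$ that vanishes exactly at $1$ and satisfies $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. Write
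$$B(r)=\{x:\ell(x)\le r\},\qquad v(r)=|B(r)|,\qquad\delta(r)=\max_{x\in B(r)}|x|_H .$$

**Embedding theorem** (Olshanskii [O]; Olshanskii–Osin [OO] for solvability). *If $v\preceq2^r$, then $H$ embeds in a finitely generated group $G$ so that $\ell$ and the restriction of $|\cdot|_G$ agree up to multiplicative constants. If $H$ is solvable, $G$ can be chosen solvable.*

For this embedding, $g_H^G\approx v$ and $\Delta_H^G\approx\delta$. So our existence statements reduce to constructing length functions. As in [DO], we do this by giving positive integer weights to the elements of a symmetric generating set. Then $\ell(x)$ is the least total weight of a factorization of $x$. An element may be given several weights.

**Example.** In $\mathbb Z$, give $\pm1$ weight $1$, and give $\pm2^{2^j}$ weight $2^j$ for $j\ge0$. Then $2^{r/2}\le\delta(r)\le2^r$. An element of $B(r)$ is a combination of at most $2+\log r$ fixed integers with coefficients in $[-r,r]$, so $v(r)\le(2r+1)^{2+\log r}$. This disproves [DO, Theorem 2.5(2)]. The proof there uses elements $g_k$ with $|g_k|_G=O(k)$ and $|g_k|_H>3|g_{k-1}|_H$, and these need not exist.

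**Lemma 1.** *A function $f$ has property $(S_a)$ if and only if $f\approx r^a\varphi(r)$ for some nondecreasing $\varphi\ge1$.*

*Proof.* The "if" direction is clear. For the converse put $\varphi(r)=\max_{s\le r}f(s)/s^a$, so that $f(r)\le r^a\varphi(r)$. For $s\le r$, property $(S_a)$ with $n=\lceil r/s\rceil$ gives $(r/s)^af(s)\le Cf(2Cr)$. Hence $r^a\varphi(r)\le Cf(2Cr)$. ∎

A superadditive function satisfies $nf(r)\le f(nr)$, so constant factors can be absorbed into its argument. It follows that condition (b) is unchanged if $f$ and $\Delta$ are replaced by equivalent superadditive functions: apply (b) to $(Nr,Ns)$ for a suitable constant $N$.

Below, $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants.

## 3. Proof of Theorem A

Fix a torsion-free nilpotent normal subgroup $N$ of finite index in $H$, and a transversal $\mathcal T\ni1$ for $N$.

We use the following standard facts (see [CG, Chapter 5]). The group $N$ is a lattice in a simply connected nilpotent Lie group with Lie algebra $\mathfrak n$, and automorphisms of $N$ induce automorphisms of $\mathfrak n$. Choose a rational decomposition $\mathfrak n=V_1\oplus\dots\oplus V_c$ such that $V_k\oplus\dots\oplus V_c$ is the $k$th term of the lower central series. In coordinates given by rational bases of the $V_k$, we have
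$$m\mathbb Z^h\subseteq\log N\subseteq m^{-1}\mathbb Z^h$$
for some $m\in\mathbb N$. In this section $\log$ denotes the Lie logarithm.

Let $X_k$ be the $V_k$-component of $X\in\mathfrak n$, and fix a norm on $\mathfrak n$. The Bass–Guivarc'h formula and Guivarc'h's estimate for the word metric ([Gu]; see also [Br]) state that
$$d=\sum_kk\dim V_k,\qquad |x|_H\asymp\max_k\|(\log x)_k\|^{1/k}\quad(x\in N).\tag{1}$$

### 3.1. Relative growth: necessity

Let $\ell$ be the restriction of $|\cdot|_G$ to $H$. Clearly $r^d\preceq v\preceq2^r$.

Take a subnormal series $1=N_0<\dots<N_h=N$ with epimorphisms $\pi_i:N_i\to\mathbb Z$ of kernel $N_{i-1}$. Put $I_i(r)=\pi_i(B(r)\cap N_i)$. After enlarging the generating set of $G$, we have $|I_i(r)|\ge2$ for all $r\ge1$.

A subset of $N_i$ of diameter at most $2r$ has at most $\prod_{j\le i}|I_j(2r)|$ elements. To see this, translate it so that it contains $1$. Its image then lies in $I_i(2r)$. Each fibre is a translate of a subset of $N_{i-1}$ of diameter at most $2r$, so induction applies. Splitting $B(r)$ into cosets of $N$ gives
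$$v(r)\le[H:N]\prod_i|I_i(2r)|.$$

In the other direction, choose one lift $x_i\in B(r)\cap N_i$ of each element of $I_i(r)$. The products $x_h\cdots x_1$ are distinct, so $v(hr)\ge\prod_i|I_i(r)|$.

Finally, $I_i(nr)$ contains the $n$-fold sumset of $I_i(r)\subset\mathbb Z$. Therefore $|I_i(nr)|\ge n(|I_i(r)|-1)+1\ge n|I_i(r)|/2$. Together these inequalities give
$$v(2hnr)\ge\frac{(n/2)^h}{[H:N]}\,v(r),$$
which is $(S_h)$.

### 3.2. Relative growth: sufficiency

We use boxes that are stretched along the lower central series. It is known that powers of such sets can grow with exponent $h$, rather than $d$, over long ranges; compare [T, TT]. We let the stretching vary with the radius.

For $t\ge1$ put $\|X\|_t=\sum_kt^{1-k}\|X_k\|$. This norm is nonincreasing in $t$. The following statements hold with constants independent of $t$.

(i) For $\rho\ge1$, we have $\#\{x\in N:\|\log x\|_t\le\rho\}\asymp\rho^ht^{d-h}$.

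(ii) Each fixed automorphism of $\mathfrak n$ has bounded operator norm with respect to $\|\cdot\|_t$.

(iii) There is $K\ge1$ such that $\sum_i\|\log x_i\|_t\le\rho\le t/(2K)$ implies $\|\log(x_1\cdots x_n)\|_t\le2\rho$. If $c=1$, the restriction $\rho\le t/(2K)$ is unnecessary.

Statement (i) counts lattice points in boxes whose sides in $V_k$ are comparable to $\rho t^{k-1}$. Statement (ii) holds because automorphisms preserve the lower central series.

For (iii), the inclusion $[V_i,V_j]\subseteq\bigoplus_{k\ge i+j}V_k$ gives $\|[X,Y]\|_t\lesssim t^{-1}\|X\|_t\|Y\|_t$. The Baker–Campbell–Hausdorff product $X*Y$ has finitely many bracket terms, and each contains both $X$ and $Y$. So for some $K\ge1$,
$$\|X*Y\|_t\le\|X\|_t+\|Y\|_t+Kt^{-1}\|X\|_t\|Y\|_t\qquad\text{if }\|X\|_t,\|Y\|_t\le t.$$
The right side is at most $\|X\|_t+2\|Y\|_t$ when $\|X\|_t\le t/K$. Induction on $n$ proves (iii).

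Now let $f$ satisfy the conditions of part 1. By Lemma 1 we may assume $f(r)=r^h\varphi(r)$ with $\varphi\ge1$ nondecreasing. Define nondecreasing functions $u$ and $t$ as follows.

* If $c=1$, put $u(r)=\varphi(r)^{1/h}$ and $t(r)=1$.
* If $c\ge2$, put $u(r)=1$ and $t(r)=R\,\varphi(r)^{1/(d-h)}$, with a constant $R\ge1$ to be chosen. Since $f\succeq r^d$, we have $t(r)\gtrsim Rr$.

Give weight $1$ to a finite symmetric generating set of $H$. For each $r$, give weight $r$ to every $x\in N$ with $\|\log x\|_{t(r)}\le ru(r)$. By (i), $v(r)\gtrsim f(r)$.

For the upper bound, let $g=g_1\cdots g_n$, where the factors have weights $w_i$ with $\sum w_i\le r$. Let $\tau_i\in\mathcal T$ represent the coset of $g_1\cdots g_i$, with $\tau_0=1$. Then
$$g=y_1\cdots y_n\tau_n,\qquad y_i=\tau_{i-1}g_i\tau_i^{-1}\in N.$$
If $g_i$ is one of the chosen generators of $H$, then $y_i$ lies in a fixed finite set. Otherwise $g_i\in N$ and $\tau_i=\tau_{i-1}$, so (ii) applies. In both cases, monotonicity of $t$ and $u$ gives
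$$\|\log y_i\|_{t(r)}\le K_1w_iu(r),$$
with $K_1\ge1$ independent of $r$ and $R$.

If $c\ge2$, choose $R$ so large that $K_1r\le t(r)/(2K)$ for all $r$. Then in both cases (iii) gives $\|\log(g\tau_n^{-1})\|_{t(r)}\le2K_1ru(r)$. By (i), $v(r)\lesssim f(r)$. Thus $v\approx f\preceq2^r$, and the embedding theorem applies.

### 3.3. Distortion: necessity

Let $\ell$ be the restriction of $|\cdot|_G$, where the generating set of $G$ also contains $\mathcal T$. Since $H$ is infinite, $\delta(r)\ge r$.

Choose $g\in B(r)$ with $|g|_H=\delta(r)$, and write $g=x\tau$ with $x\in N$ and $\tau\in\mathcal T$. Then $\ell(x)\le2r$ and $|x|_H\ge\delta(r)-C_0$ for a constant $C_0$. As $\log x^n=n\log x$, estimate (1) gives
$$\delta(2nr)\ge|x^n|_H\gtrsim n^{1/c}(\delta(r)-C_0).$$
Also $\delta(2nr)\ge n^{1/c}$. These two inequalities give $(S_{1/c})$.

### 3.4. Distortion: sufficiency

We may assume $f(r)=r^{1/c}\varphi(r)\gtrsim r$ with $\varphi\ge1$ nondecreasing. Choose $z\ne1$ in the last nontrivial term of the lower central series of $N$. Its conjugates in $H$ are the elements $z_\tau=\tau z\tau^{-1}$, $\tau\in\mathcal T$. They commute with each other, and $|z_\tau^e|_H\asymp|e|^{1/c}$ by (1).

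Put $n_j=\lceil f(2^j)^c\rceil$ for $j\ge0$. Give the generators of $H$ weight $1$, and give $z^{\pm n_j}$ weight $2^j$. There are boundedly many letters of each weight, so $v\preceq2^r$. Moreover $\delta(2^j)\ge|z^{n_j}|_H\gtrsim f(2^j)$.

In a factorization of total weight at most $r$, move all the powers of $z$ to the right, conjugating them as they move. The result is a word of length at most $r$ in the generators, multiplied by $\prod_\tau z_\tau^{e_\tau}$, where
$$\sum_\tau|e_\tau|\le r\max_{2^j\le r}\frac{n_j}{2^j}\le2r\varphi(r)^c=2f(r)^c.$$
Hence $\delta(r)\lesssim r+f(r)\lesssim f(r)$. So $\delta\approx f$, and Theorem A is proved. ∎

## 4. A sumset inequality, and necessity in Theorem B

The main tool is the following inequality. Its proof follows the pattern of the inductive proof of the Prékopa–Leindler inequality. The device of adding a cube to a sumset appears in [GT] and [MRSZ].

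**Proposition 2.** *Let $1=a_0<a_1<\cdots$ be integers with $Q_j=a_{j+1}/a_j\ge3$. Put*
$$E_k=\Big\{\sum_{j<k}e_ja_j:\ e_j\in\mathbb Z,\ |e_j|\le2\Big\}.$$
*For $0\le\alpha\le1/5$ and nonempty $Y,Z\subseteq\mathbb Z/a_k\mathbb Z$,*
$$|Y+Z+E_k|\ \ge\ (|Y||Z|)^{(1-\alpha)/2}\prod_{j<k}\min\{7/6,\,Q_j^\alpha\}.$$

The ratios $Q_j$ need not be integers. We first prove an inequality on a circle, with Haar probability measure $\mu$.

**Lemma 3.** *Let $u_1,u_2,w$ be nonnegative step functions on a circle. Suppose that $\max u_1=\max u_2=1$ and that $w(x+y)\ge\sqrt{u_1(x)u_2(y)}$ for all $x,y$. Put $\theta=\frac12(\int u_1+\int u_2)$, and suppose $\theta>0$. Then for $0\le\alpha\le1/5$,*
$$\int w\ \ge\ \theta+\tfrac13\theta(1-\theta)\ \ge\ \theta\min\{7/6,\theta^{-\alpha}\}.$$

*Proof.* Let $U=u_I(x)$, where $I\in\{1,2\}$ and $x$ are independent and uniformly distributed. Let $U'$ be an independent copy of $U$. Put $s(t)=\mathbb P(U>t)$, so that $\int_0^1s=\mathbb EU=\theta$.

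The Raikov–Kneser theorem [K] states that $\mu(X+X')\ge\min\{1,\mu(X)+\mu(X')\}$ for nonempty finite unions of arcs $X,X'$. For $0\le t<1$, the set $\{w>t\}$ contains $\{u_1>t\}+\{u_2>t\}$. Thus
$$\mu\{w>t\}\ge\min\{1,2s(t)\}\ge s(t)+s(t)(1-s(t)).$$
Integrating over $t$, and using $|U-U'|\le1$, we get
$$\int w-\theta\ \ge\ \tfrac12\mathbb E|U-U'|\ \ge\ \tfrac12\mathbb E(U-U')^2=\mathbb EU^2-\theta^2.\tag{2}$$

Fixing $y$ with $u_2(y)=1$ shows that $\int w\ge\int\sqrt{u_1}$. Likewise $\int w\ge\int\sqrt{u_2}$. Since $\sqrt x-x\ge x(1-x)/2$ on $[0,1]$,
$$2\Big(\int w-\theta\Big)\ \ge\ \theta-\mathbb EU^2.\tag{3}$$
Adding (2) and (3) proves the first inequality.

For the second, note that $1+(1-\theta)/3\ge7/6$ when $\theta\le1/2$. On $[1/2,1]$ we have $\theta^{-\alpha}\le1+(1-\theta)/3$ by convexity: this holds at both endpoints, because $2^{1/5}<7/6$. ∎

*Proof of Proposition 2.* Put $\beta=1-\alpha$, and let $\Pi_k$ be the product in the statement. The case $k=0$ is trivial. Assume the result for $k$, and write $a=a_k$ and $Q=Q_k$. Let $Y,Z\subseteq\mathbb Z/a_{k+1}\mathbb Z$ be nonempty, and put $W=Y+Z+E_{k+1}$.

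Let $\widetilde Y\subseteq\mathbb Z$ be the preimage of $Y$. For real $x$, let $Y_x$ be the image of $\widetilde Y\cap[x,x+a)$ in $\mathbb Z/a\mathbb Z$. Then $x\mapsto|Y_x|$ is a step function on the circle $\mathbb R/a_{k+1}\mathbb Z$ with mean $|Y|/Q$. Its maximum $m_Y$ satisfies $1\le m_Y\le|Y|$. Use the same notation for $Z$ and $W$.

Every $e\in E_k$ satisfies $|e|\le2\sum_{j<k}a_j<a$. So the sum of $e$, a point of $[x,x+a)$ and a point of $[y,y+a)$ lies in $(x+y-a,\,x+y+3a)$. Adding one of $a,0,-a,-2a$ moves this sum into $[x+y,x+y+a)$. Therefore
$$W_{x+y}\supseteq Y_x+Z_y+E_k.$$
By induction, $|W_{x+y}|\ge\Pi_k(|Y_x||Z_y|)^{\beta/2}$.

Since $\beta\le1$, Lemma 3 applies to
$$u_1(x)=\frac{|Y_x|}{m_Y},\qquad u_2(y)=\frac{|Z_y|}{m_Z},\qquad w(z)=\frac{|W_z|}{\Pi_k(m_Ym_Z)^{\beta/2}}.$$
Here
$$\sigma:=Q\theta=\frac12\Big(\frac{|Y|}{m_Y}+\frac{|Z|}{m_Z}\Big)\ge\Big(\frac{|Y||Z|}{m_Ym_Z}\Big)^{1/2}\ge1.$$
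As $|W|=Q\int|W_z|\,d\mu(z)$, we obtain
$$\begin{aligned}|W|&\ge\Pi_k(m_Ym_Z)^{\beta/2}\,\sigma\min\{7/6,(Q/\sigma)^\alpha\}\\&\ge\Pi_k(m_Ym_Z)^{\beta/2}\,\sigma^\beta\min\{7/6,Q^\alpha\}\ \ge\ \Pi_{k+1}(|Y||Z|)^{\beta/2}.\qquad∎\end{aligned}$$

### Proof of necessity in Theorem B

Let $\ell$ be the restriction of $|\cdot|_G$ to $\mathbb Z$, with $\ell(1)=1$. Suppose that $v\approx f$ and $\delta\approx\Delta$, with $\Delta$ regular. Condition (a) follows from $v\preceq2^r$ and $v\le2\delta+1$.

The integer $\delta(r)$ belongs to $B(r)$, so $\delta$ is superadditive. Choose $b\in\mathbb N$ with $\delta(r)\le\Delta(2^br)$ and $\Delta(r)\le\delta(2^br)$ for all $r$. Put
$$L=2b+2,\qquad M=2^L,\qquad a_0=1,\qquad a_j=\delta(M^j)\quad(j\ge1).$$
Then $\ell(a_j)\le M^j$ and $Q_j=a_{j+1}/a_j\ge M$. Write $q_j=\log Q_j\ge1$.

For $j\ge1$ we have $\Delta(2^{jL-b})\le a_j\le\Delta(2^{jL+b})$. So for $1\le i<j$, regularity gives
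$$q_i\le\sum_{n=iL-b}^{(i+1)L+b-1}p_n\le(L+2b)K\,p_{jL+b}\le(L+2b)K\,q_j.$$
Enlarging the constant to cover $i=0$, we find $K'\ge1$ with $q_i\le K'q_j$ for all $0\le i<j$. Put $\eta_0=1/(5K')$.

Fix $1\le i\le k$, and let $\alpha=1/(5\max_{j<i}q_j)$. For $j<i$ we have $Q_j^\alpha\le2^{1/5}<7/6$. For $j\ge i$ we have $\min\{7/6,Q_j^\alpha\}\ge2^{\eta_0}$. Hence
$$\prod_{j<k}\min\{7/6,Q_j^\alpha\}\ge a_i^\alpha\,2^{\eta_0(k-i)}.$$

The set $B(M^k)\cap[0,a_k)$ has $(v(M^k)-1)/2\ge v(M^k)/3$ elements. Choose a subset $A$ of it with $|A|=\min\{(v(M^k)-1)/2,\ a_i\}$. Then $A+A+E_k\subseteq B(3M^k)$. Reducing modulo $a_k$, applying Proposition 2 and using $|A|\le a_i$, we get
$$v(3M^k)\ \ge\ |A|^{1-\alpha}a_i^\alpha\,2^{\eta_0(k-i)}\ \ge\ \tfrac13\,2^{\eta_0(k-i)}\min\{v(M^k),\delta(M^i)\}.\tag{4}$$

Let $C_0\ge2$ be a constant for the equivalences $v\approx f$ and $\delta\approx\Delta$. Given $s\le r$, take the least $i$ and $k$ with $M^i\ge C_0s$ and $M^k\ge C_0r$. Then $1\le i\le k$ and $M^{k-i}\ge r/(Ms)$. Now (4) yields
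$$f(3MC_0^2r)\gtrsim(r/s)^{\eta_0/L}\min\{f(r),\Delta(s)\}.$$
Superadditivity of $f$ absorbs the implied constant, and (b) follows. ∎

## 5. Sufficiency in Theorem B

This section does not use regularity.

### 5.1. Sets of binary digits

For a finite set $P\subset\mathbb Z_{\ge0}$ containing $0$, put $P^+=P\cup(P+1)$. Call $1+\max P$ the *top* of $P$. A *chain* is a sequence $(P_k)_{k\ge0}$ of such sets with $P_k^+\subseteq P_{k+1}$. We denote the top of $P_k$ by $T_k$.

**Lemma 4.** *For every chain there is a length function on $\mathbb Z$ with*
$$2^{|P_k|}\le v(2^k)\le2^{|P_{k+1}|},\qquad2^{T_k-1}\le\delta(2^k)\le2^{T_k}.$$

*Proof.* Put $A(P)=\{\sum_{p\in P}\epsilon_p2^p:\epsilon_p\in\{0,\pm1\}\}$. Split $P$ into maximal intervals of integers $[a,b)$. Then $A(P)$ is the sum of the corresponding sets $\{2^an:|n|<2^{b-a}\}$. The intervals $[a,b+1)$ are disjoint and their union is $P^+$. Consequently
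$$A(P)+A(P)\subseteq A(P^+),\qquad2^{|P|}\le|A(P)|\le2^{|P^+|}.$$

Give the elements of $A_k=A(P_k)$ weight $2^k$. It suffices to show that $B(2^k)=A_k$. In a sum of total weight at most $2^k$, two terms of weight $2^j$ can be merged into one term of weight $2^{j+1}$. After all such merges, either there is a single term, lying in $A_k$, or the sum lies in $A_0+A_1+\dots+A_{k-1}$. The latter set is contained in $A_k$ by induction. ∎

### 5.2. A chain with prescribed sizes and tops

**Proposition 5.** *Let $(F_k)_{k\ge0}$ and $(D_k)_{k\ge0}$ be strictly increasing sequences of positive integers, and put $D_k=0$ for $k<0$. Suppose that for some $0<\varepsilon\le1$,*
$$0\le i\le k\ \text{ and }\ F_k\le D_i\quad\Longrightarrow\quad F_{k+1}-F_k\ge\varepsilon(k-i).\tag{5}$$
*Let $L\ge600/\varepsilon$ be an integer. Then there is a chain with $|P_k|=F_k$ and*
$$D_{k-2L}\le T_k\le\max\{F_k,D_{k-L}\}.\tag{6}$$

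*Proof.* A *gap* of $P$ is a maximal nonempty interval of integers in $[0,\max P]\setminus P$. Its *length* is its cardinality. Let $m_k$ be the number of gaps of $P_k$.

Start with $P_0=\{0,\dots,F_0-1\}$. Pass from time $k$ to time $k+1$ in three steps.

1. Replace $P$ by $P^+$. This adds one point at the top and one at the lower end of each gap, so it adds $m_k+1$ points.
2. If $L$ divides $k+1$ and the top is less than $D_{k+1-L}$, add the point $D_{k+1-L}-1$. Call this point a *seed*. It creates at most one new gap.
3. Add points one at a time until there are $F_{k+1}$. Put each at the lower end of a shortest gap, choosing the oldest in case of a tie. If there is no gap, put it at the top.

Step 3 is the "shortest remaining processing time" rule of queueing theory [S]. Gaps shrink but never split, so each keeps its identity until it disappears. Order the gaps by length, with older gaps first in case of a tie. The relative order of two surviving gaps never changes, since step 1 shortens both and step 3 shortens only the first gap in the order.

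As long as the construction can be carried out, (6) holds. The lower bound comes from step 2. The upper bound follows by induction, since step 3 raises the top only when there are no gaps.

We must show that steps 1 and 2 together add at most $F_{k+1}-F_k$ points.

If $m_k=0$, this is clear unless a seed is added. In that case $F_k<D_{k+1-L}$, and (5) gives $F_{k+1}-F_k\ge\varepsilon(L-1)\ge2$.

For $m_k\ge1$ it suffices to prove
$$F_{k+1}-F_k\ge16m_k.\tag{7}$$
We argue by induction. Suppose that $P_0,\dots,P_k$ have been constructed, that (7) holds at all earlier times, and that $m_k\ge1$.

**Claim.** *For every integer $x\ge1$, the set $P_k$ has at most $2+6x/L$ gaps of length at most $x$.*

Put $y_i=x+k-i$ for $0\le i\le k$. Call a gap *short* at time $i$ if its length is at most $y_i$. During the transition from $i$ to $i+1$, we change the threshold to $y_{i+1}$ at step 1. Thus step 1 does not affect which surviving gaps are short.

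Let $n_i$ be the number of short gaps at time $i$. Let $j\le k$ be the last time with $n_j\le1+y_j/L$; it exists because $n_0=0$. Write $y=y_j$.

In every transition between times $j$ and $k$, each point added in step 3 goes into a short gap. Otherwise there would be no short gap at that moment, and hence at most one at the end of that transition. This would contradict the choice of $j$.

So every gap that is short at some moment of this period was either short at time $j$ or short when created by a seed. There are at most $1+(k-j)/L\le1+y/L$ seeds in the period. Hence there are at most $2(1+y/L)$ such gaps. If $y\le3x$, this proves the claim.

Suppose $y>3x$. Together these gaps can receive at most $2y(1+y/L)$ points during the period. For $j<i<k$ we have $m_i\ge n_i>1+y_i/L$. By (7), step 3 of the transition from $i$ to $i+1$ adds at least $16m_i-m_i-2\ge13m_i$ points. The numbers $y_i$ with $j<i<k$ run through all integers strictly between $x$ and $y$, and at least $y/3$ of them are at least $y/2$. So the short gaps receive at least
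$$13\cdot\frac y3\cdot\frac12\Big(1+\frac yL\Big)>2y\Big(1+\frac yL\Big)$$
points. This contradiction proves the claim.

**Proof of (7).** Since $P_k$ has a gap, $F_k<T_k$. So $F_k<D_{k-L}$ by (6). Let $i\ge0$ be least with $F_k\le D_i$. Then $k-i\ge L$.

If $i=0$, then (5) gives $F_{k+1}-F_k\ge\varepsilon k$. There have been at most $k/L$ seeds, so $m_k\le k/L$ and (7) follows.

Suppose $i\ge1$. From now on put
$$j=i-1,\qquad u=k-j,\qquad\nu=1+u/L.$$
By (6) and the minimality of $i$, we have $T_j<F_k$. Call a gap *old* if it existed at time $j$, and *new* if it was created later. Between times $j$ and $k$ there are at most $\nu$ seeds, and so at most $\nu$ new gaps. The total length of the old gaps of $P_k$ is
$$T_j-|P_k\cap[0,T_j)|\ <\ F_k-|P_k\cap[0,T_j)|\ =\ |P_k\cap[T_j,\infty)|.\tag{8}$$

Let $\Gamma_1,\dots,\Gamma_n$ be the old gaps of $P_k$ of length greater than $u$, listed in order. We show that $n\le3\nu+2$. We may assume $n\ge2$. Let $x\ge u+1$ be the length of $\Gamma_2$ at time $k$.

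The gap $\Gamma_1$ precedes $\Gamma_2$ throughout the period from $j$ to $k$. So $\Gamma_2$ receives no points from step 3, and its length is at most $x+u$ throughout.

A new gap receives at most $u$ points from step 1. If it ever receives a point from step 3, its length at that moment is at most that of $\Gamma_2$. So each new gap receives at most $x+2u$ points in total.

Step 3 adds no points at the top during this period, because $\Gamma_1$ is present. The points of $P_k\cap[T_j,\infty)$ are therefore the $u$ points added at the top by step 1, the seeds, and the points added in new gaps. By (8),
$$(n-1)x<u+\nu+\nu(x+2u)\le(1+3\nu)x.$$
Thus $n\le3\nu+2$.

Every gap of $P_k$ has length at most $u$, or is new, or is one of $\Gamma_1,\dots,\Gamma_n$. By the claim and the inequality $u\ge L$,
$$m_k\le(2+6u/L)+\nu+(3\nu+2)=8+10u/L\le18u/L.$$
Finally (5) gives
$$F_{k+1}-F_k\ge\varepsilon(u-1)\ge\varepsilon u/2\ge\varepsilon Lm_k/36\ge16m_k.\qquad∎$$

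### 5.3. Completion of the proof of Theorem B

Assume (a) and (b). Put
$$\phi_k=1+\lfloor\log f(2^k)\rfloor,\qquad D_k=1+\lfloor\log\Delta(2^k)\rfloor.$$
Both sequences are strictly increasing, by superadditivity. Choose $b\in\mathbb N$ with $2^{b-1}\ge C$. Then (b) and superadditivity give
$$\phi_{k+b}\ge\eta(k-i)+\min\{\phi_k,D_i\}\qquad(0\le i\le k).\tag{9}$$

Interpolate $\phi$ linearly between consecutive multiples of $b$, and let $F_k$ be the integer part of the value at $k$. For $nb\le k<(n+1)b$, the slope $\kappa=(\phi_{(n+1)b}-\phi_{nb})/b$ is at least $1$. Hence
$$F_{k+1}-F_k\ge\lfloor\kappa\rfloor\ge\max\{1,\kappa/2\}.$$

We check (5) with $\varepsilon=\min\{\eta,1\}/(4b)$. It is immediate if $k-i<2b$. Suppose $k-i\ge2b$ and $F_k\le D_i$. Then $\phi_{nb}\le D_i$ and $nb-i\ge(k-i)/2$. So (9) gives $\kappa\ge\eta(k-i)/(2b)$, as required.

Apply Proposition 5 and then Lemma 4. Since $\phi_{k-b}\le F_k\le\phi_{k+b}$ for $k\ge b$, the resulting length function has $v\approx f\preceq2^r$. By (6) and (a),
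$$\Delta\preceq\delta\preceq\max\{f,\Delta\}\preceq\Delta.$$
The embedding theorem completes the proof. ∎

## 6. Proof of Corollary C

Every superadditive $\Delta$ satisfies
$$\Delta(2r)\ge(r/s)\Delta(s)\qquad(s\le r).\tag{10}$$

**Part 1.** Put $e(r)=r^{1+(\varepsilon/2)\log r}$ and $f=\min\{\Delta,e\}$. The function $f$ is superadditive, satisfies (a), and is $\preceq r^{\varepsilon\log r}$. We have $e(2r)\ge r^\varepsilon e(r)$. Together with (10), this gives (b) with $C=2$ and $\eta=\min\{1,\varepsilon\}$.

**Part 2.** By Theorem A and Lemma 1, the relative growth is equivalent to a superadditive function $f$. The function $\Delta(r)=2^r$ is regular, so (b) holds, and we may assume $C\ge2$. Put $b_n=\log f(C^{2n})$. Taking $r=C^{2n}$ and $s=C^n$ in (b) gives
$$b_{n+1}\ge\eta n+\min\{b_n,2^n\}.$$
By induction, $b_n\ge\min\{1,\eta/2\}\,n(n-1)$. Hence $f\succeq r^{\varepsilon\log r}$ for some $\varepsilon>0$. This deduction from (b) used only that $\Delta(s)\ge2^s$.

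**Part 3.** The functions $f(r)=2^{(\log r)^q}$ and $\Delta(r)=2^{(\log r)^p}$ are superadditive and satisfy (a), and $\Delta$ is regular. If $q=p$, then (b) follows from (10). If $q\ge2$, it follows from $f(2r)\ge rf(r)$.

Suppose $q<\min\{p,2\}$, and take $r=s^2$. For large $s$ we have $f(r)\le\Delta(s)$. Then (b) would give
$$(\log Cr)^q-(\log r)^q\ge\tfrac\eta2\log r,$$
which fails for large $r$.

**Part 4.** Put $t_0=0$ and $t_{j+1}=4^{t_j}$. Put $d_0=0$ and $d_j=2^{t_{j+1}}$ for $j\ge1$. The sets of integers
$$P_k=\bigcup_{j:\,t_j\le k}[d_j,\ d_j+k-t_j]$$
form a chain.

Suppose $t_j\le k<t_{j+1}$ with $j\ge3$. Then $T_k>d_j>2^k$. The intervals of index at most $j-2$ lie in $[0,d_{j-2}+k]$, and $d_{j-2}\le t_j$. So
$$|P_k|\le(t_j+k+1)+(k+1)+(k-t_j+1)=3k+3.$$
By Lemma 4, $v\preceq r^3$ and $\delta\succeq2^r$, and the embedding theorem applies. The argument in Part 2 shows that this pair fails (b). ∎
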